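\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\AL}{\mathrm{AL}}
\newcommand{\ep}{\varepsilon}
\newcommand{\gam}{\gamma}

\begin{document}

\title[A short proof of the optimal homogenization rate]
{A short proof of the optimal homogenization rate for convex
Hamilton--Jacobi equations with $u/\ep$-periodic Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Periodic homogenization; convex Hamilton--Jacobi equations;
rate of convergence; Herglotz variational principle}
\subjclass[2020]{35B27, 35F21, 49L25}

\begin{abstract}
Mitake, Ni and Tran proved that convex Hamilton--Jacobi equations periodic in
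$x/\ep$ and $u/\ep$ homogenize at the optimal rate $O(\ep)$, uniformly in time.
We give a short, self-contained proof of their theorem. Solutions at two
different scales are compared directly, by means of a one-line bound on their
oscillation over a period cell. The rate is obtained without curve surgery,
minimizers, additivity estimates for the fundamental solution, or an effective
metric. The constant is explicit, and as a by-product the rate extends to
Hamiltonians that are only coercive.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the behavior, as $\ep\to0$, of the solution to
\begin{equation}\label{e}
\begin{cases}
u^\ep_t+H\big(\frac{x}{\ep},\frac{u^\ep}{\ep},Du^\ep\big)=0
&\text{in } \R^n\times(0,\infty),\\
u^\ep(\cdot,0)=\varphi &\text{on } \R^n.
\end{cases}
\end{equation}
The standing assumptions on $H=H(y,r,p):\R^n\times\R\times\R^n\to\R$ and
$\varphi$ are those of Mitake, Ni and Tran \cite{MNT}:
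\begin{itemize}
\item[(H1)] $H$ is continuous, and $\Z^{n+1}$-periodic in $(y,r)$;
\item[(H2)] $H$ is Lipschitz in $r$, with a constant $K>0$ independent of $(y,p)$;
\item[(H3)] $H(y,r,p)/|p|\to\infty$ as $|p|\to\infty$, uniformly in $(y,r)$;
\item[(H4)] $H$ is convex in $p$;
\item[(H5)] $\Lambda:=\|D\varphi\|_{L^\infty(\R^n)}<\infty$, that is, $\varphi$ is Lipschitz.
\end{itemize}
Solutions are understood in the viscosity sense. They are sought in the class
$\AL$ of functions $w$ on $\R^n\times[0,\infty)$ such that $w/(1+|x|)$ is
bounded on each strip $\R^n\times[0,T]$.

Imbert and Monneau \cite{IM} introduced such problems with dislocation dynamics
in mind. For coercive Hamiltonians with additional Lipschitz bounds in $y$ and
$p$, homogenization was proved in \cite{IM,B}, and Achdou and Patrizi \cite{AP}
bounded the error by $O(\ep^{1/3})$ on finite time intervals. Under (H1)--(H5),
the optimal rate $O(\ep)$ was established in \cite{MNT}. Related results for
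ordinary differential equations and viscous equations can be found in
\cite{Ni,Jin}.

Our purpose is to give a simpler proof of the main theorem of \cite{MNT}.
To state it, let $L(y,r,v):=\sup_p\{p\cdot v-H(y,r,p)\}$, and let $\cC(x,y;t)$
be the set of absolutely continuous curves $\gam:[0,t]\to\R^n$ from $y$ to $x$.
The \emph{fundamental solution} $m$ is the unique function that is continuous in
$(x,t)\in\R^n\times(0,\infty)$ and satisfies
\begin{equation}\label{implicit}
m(t,x,y,c)=c+\inf_{\gam\in\cC(x,y;t)}\int_0^t
L\big(\gam(s),m(s,\gam(s),y,c),\dot\gam(s)\big)\,ds .
\end{equation}
At $t=0$ it equals $c$ if $x=y$, and $\infty$ otherwise. Its existence and
uniqueness are proved below as well. Finally, fix $M\ge0$, depending only on $H$
and $\Lambda$, such that for all $(y,r)$,
\begin{equation}\label{M}
H(y,r,p)\ge|p|-M\quad\text{for all }p,
\qquad H(y,r,p)\le M\quad\text{for }|p|\le\Lambda .
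\end{equation}

\begin{thm}\label{thm:main}
Assume {\rm(H1)--(H5)}. For every $\ep>0$, the function
\[
u^\ep(x,t):=\inf_{y\in\R^n}\ep\,
m\Big(\frac t\ep,\frac x\ep,\frac y\ep,\frac{\varphi(y)}{\ep}\Big)
\]
is the unique solution of \eqref{e} in $\AL$. The limit
$u:=\lim_{\ep\to0}u^\ep$ exists at every point, and
\begin{equation}\label{rate}
\|u^\ep-u\|_{L^\infty(\R^n\times[0,\infty))}
\le(n+3)(2M\sqrt n+3)\,\ep\qquad\text{for all }\ep>0 .
\end{equation}
The order $\ep$ cannot be improved.
\end{thm}

This is \cite[Theorem 1.1]{MNT} with an explicit constant, which does not
involve $K$.

When $H$ is independent of $r$, the rate $O(\ep)$ is due to Tran and Yu
\cite{TY}, following partial results in \cite{MTY,Co}. They adapted Burago's
argument for periodic metrics \cite{Bu}, and their method underlies \cite{MNT}
and much subsequent work, for instance \cite{NT,Park,SY}. One shows that the
fundamental solution is subadditive and superadditive up to a constant,
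constructs its homogenized limit, and then transfers the estimates to $u^\ep$.
Both additivity estimates are proved by curve surgery: pieces of minimizers are
reassembled into one curve with prescribed endpoints and duration. The
connecting arcs take time, which must be recovered by shortcutting a slow part
of the curve. In \cite{MNT}, the value of the unknown must also be followed
through every piece, connector and shortcut. This is the bulk of that proof.

In the proof below nothing is reassembled. Although no Lipschitz bound for
$u^\ep$ uniform in $\ep$ is available, discarding the beginning of a trajectory
shows that
\[
|u^\ep(x,t)-u^\ep(x',t)|\le 2M|x-x'|+\ep .
\]
As a result, \emph{any} piece of trajectory can be used to bound the growth of
$u^\ep$ from \emph{any} point, with an error $O(\ep)$ (Lemma \ref{lem:key}).
Such bounds can simply be added. A trajectory for one value of $\ep$ can
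therefore be tested against the solution for another value. Halving it gives
$u^\ep\le u^{\ep/2}+C\ep$, and repeating it gives
$\limsup_{\delta\to0}u^\delta\le u^\ep+C\ep$. These two inequalities prove both
the convergence and the rate.

Several ingredients are borrowed. The idea of halving for one bound and
repeating for the other is Burago's. So is Lemma \ref{lem:half}, a relative of
the Hobby--Rice theorem \cite{HR}; we include the proof that \cite{TY}
attributes to Burago and Perelman. The ideas of cutting in the variables
$(x,t,u)$ and of comparing integer translates of solutions of the Herglotz
equation \eqref{ode} come from \cite{MNT}. For the Herglotz principle see
\cite{CCJWY}, and for implicit formulas such as \eqref{implicit} see
\cite{WWY,IWWY}. The viscosity arguments are of a standard kind. Our
contribution is Lemma \ref{lem:key} and its use to compare solutions across
scales. Apart from elementary facts on ordinary differential equations and
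convex functions, the only result we quote is the Borsuk--Ulam theorem.

\medskip
\noindent\textbf{Organization of the paper.}
Section \ref{sec:value} treats \eqref{e} with $\ep=1$, and Section
\ref{sec:proof} proves Theorem \ref{thm:main}. Section \ref{sec:further}, which
is not needed for the theorem, identifies the limit and weakens (H3) to
coercivity. The appendices contain the comparison principle and the
verification of \eqref{implicit}.

\section{Fundamental solutions and the value function}\label{sec:value}

In this section $\ep=1$. The Lagrangian $L$ is continuous, periodic in $(y,r)$
and superlinear in $v$, and $H$ is its Legendre transform. By (H1), (H2) and
\eqref{M},
\begin{gather}
|L(y,r,v)-L(y,r',v)|\le K\min\{1,|r-r'|\},\label{LK}\\
L(y,r,v)\le M\quad\text{for }|v|\le1,\qquad
L(y,r,v)\ge\Lambda|v|-M\quad\text{for all }v.\label{LM}
\end{gather}

Call an absolutely continuous curve $\gam:[a,b]\to\R^n$ \emph{admissible} if
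$L(\gam,0,\dot\gam)$ is integrable. By \eqref{LK}, the equation
\begin{equation}\label{ode}
\dot\xi=L(\gam,\xi,\dot\gam)\quad\text{a.e. in }[a,b]
\end{equation}
then has exactly one absolutely continuous solution for each value of $\xi(a)$.
We call $(\gam,\xi)$ a \emph{trajectory}, and denote by $\Phi_\gam$ the map
$\xi(a)\mapsto\xi(b)$. By uniqueness and Gronwall's inequality, $\Phi_\gam$ is
an increasing bijection of $\R$, and both it and its inverse are
$e^{K(b-a)}$-Lipschitz. It does not change if $\gam$ is translated in time or
by a vector of $\Z^n$. Moreover $\Phi_\gam(r+1)=\Phi_\gam(r)+1$, which gives
the classical estimate for lifts of circle homeomorphisms,
\begin{equation}\label{circle}
\Phi_\gam(r)-r\le\Phi_\gam(r')-r'+1\qquad\text{for all }r,r'\in\R .
\end{equation}
Indeed, if $j\in\Z$ and $r\le r'+j<r+1$, then $\Phi_\gam(r)\le\Phi_\gam(r')+j$.

We work with the definition
\begin{equation}\label{m}
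m(t,x,y,c):=\inf\{\Phi_\gam(c)\mid\gam\in\cC(x,y;t)\text{ admissible}\}.
\end{equation}
Appendix \ref{sec:implicit} checks that this is the function described in the
introduction. Put $U(x,t):=\inf_y m(t,x,y,\varphi(y))$. Thus $U(x,t)$ is the
infimum of $\xi(t)$ over all trajectories on $[0,t]$ with
$\xi(0)=\varphi(\gam(0))$ and $\gam(t)=x$. We call these the \emph{competitors}
for $U(x,t)$. By \eqref{LM}, every competitor satisfies
\begin{equation}\label{lower}
\xi(s)\ge\varphi(\gam(0))+\Lambda|\gam(s)-\gam(0)|-Ms\ge\varphi(\gam(s))-Ms .
\end{equation}
Using also the constant curve, we get $|U(x,t)-\varphi(x)|\le Mt$. Since
$\Phi_\gam$ is continuous and increasing, extending competitors by $\gam$ gives
\begin{equation}\label{dpp}
U(\gam(b),b)\le\Phi_\gam\big(U(\gam(a),a)\big)
\quad\text{for every admissible $\gam$ on }[a,b]\subset[0,\infty).
\end{equation}

\begin{lem}\label{lem:osc}
If $t\ge0$ and $|x-x'|\le h$, then
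\begin{align}
U(x',t+h)&\le U(x,t)+Mh,\label{forward}\\
U(x,t)&\le U(x,t+h)+\min\{e^{Kt}Mh,\ Mh+1\}.\label{backward}
\end{align}
Consequently, $U$ is Lipschitz on each strip $\R^n\times[0,T]$, and
\begin{equation}\label{osc}
|U(x,t)-U(x',t)|\le2M|x-x'|+1\qquad\text{for all }x,x'\in\R^n,\ t\ge0 .
\end{equation}
\end{lem}

\begin{proof}
For \eqref{forward}, apply \eqref{dpp} and \eqref{LM} to the segment from $x$
to $x'$. For \eqref{backward}, take a competitor $(\gam,\xi)$ for $U(x,t+h)$
and discard its beginning, setting $\tilde\gam:=\gam(h+\cdot)$ on $[0,t]$. By
\eqref{lower}, the Lipschitz bound for $\Phi_{\tilde\gam}$, and \eqref{circle},
\[
U(x,t)\le\Phi_{\tilde\gam}\big(\varphi(\gam(h))\big)
\le\Phi_{\tilde\gam}\big(\xi(h)+Mh\big)
\le\xi(t+h)+\min\{e^{Kt}Mh,\ Mh+1\}.
\]
Now take the infimum over competitors. The remaining claims follow by combining
\eqref{backward} at the point $x'$ with \eqref{forward}, for $h=|x-x'|$.
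\end{proof}

\begin{prop}\label{prop:visc}
The function $U$ is the unique solution in $\AL$ of \eqref{e} with $\ep=1$.
\end{prop}

\begin{proof}
We know that $U\in\AL$ and $U(\cdot,0)=\varphi$, and uniqueness will follow from
Lemma \ref{lem:CP}. Let $\psi\in C^1$ touch $U$ at $(x,t)$ with $t>0$. Write
$r=U(x,t)$, $p=D\psi(x,t)$ and $q=\psi_t(x,t)$.

Suppose that $\psi$ touches from above. For $v\in\R^n$, \eqref{dpp} applied to
a segment gives
\[
\psi(x,t)-\psi(x-hv,t-h)\le U(x,t)-U(x-hv,t-h)\le hL(x,r,v)+o(h)
\]
as $h\downarrow0$. Hence $q+p\cdot v\le L(x,r,v)$ for all $v$, that is,
$q+H(x,r,p)\le0$.

Suppose that $\psi$ touches from below. For small $h>0$, take a competitor with
$\xi(t)\le r+h^2$, and note that $\xi(s)\ge U(\gam(s),s)$. Let $\ell$ be a
Lipschitz constant of $U$ on $\R^n\times[0,t]$, and choose $C$ with
$L\ge(\ell+1)|v|-C$. For $s\in[t-h,t]$,
\[
(\ell+1)|x-\gam(s)|-Ch\le\xi(t)-\xi(s)\le\ell|x-\gam(s)|+\ell h+h^2 .
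\]
Thus $(\gam,\xi)=(x,r)+O(h)$ on $[t-h,t]$. Put $z=x-\gam(t-h)$. Integrating
$\dot\xi\ge p\cdot\dot\gam-H(\gam,\xi,p)$, we obtain
\begin{align*}
p\cdot z-hH(x,r,p)-o(h)&\le\xi(t)-\xi(t-h)\\
&\le\psi(x,t)+h^2-\psi(x-z,t-h)=p\cdot z+hq+o(h).
\end{align*}
Hence $q+H(x,r,p)\ge0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The function $\ep^{-1}u^\ep(\ep x,\ep t)$ is the function $U$ of Section
\ref{sec:value} for the initial datum $\ep^{-1}\varphi(\ep\,\cdot)$, which has
the same Lipschitz constant as $\varphi$. So the results of that section apply
with the same $M$ for all $\ep$. In particular, $u^\ep$ is the unique solution
of \eqref{e} in $\AL$, and $|u^\ep(x,t)-\varphi(x)|\le Mt$.

Let $\Sigma\subset\R^{n+2}$ be the set of \emph{increments}
\[
\big(\gam(b)-\gam(a),\ b-a,\ \xi(b)-\xi(a)\big)
\]
of all trajectories, on all intervals $[a,b]$. The rescaled increment of each
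competitor belongs to $\ep\Sigma$, so
\begin{equation}\label{below}
u^\ep(x,t)\ge\inf\{\varphi(x-z)+c\mid(z,t,c)\in\ep\Sigma\}.
\end{equation}
In the other direction, every increment gives an upper bound at every point.
Set $C_0:=2M\sqrt n+3$.

\begin{lem}\label{lem:key}
If $(z,\tau,c)$ is a sum of $N$ elements of $\ep\Sigma$, then
\[
u^\ep(x+z,t+\tau)\le u^\ep(x,t)+c+NC_0\ep
\qquad\text{for all }(x,t)\in\R^n\times[0,\infty).
\]
\end{lem}

\begin{proof}
By induction and scaling, we may take $N=1$ and $\ep=1$. Let $(\gam,\xi)$ be a
trajectory with increment $(z,\tau,c)$. Translate it in time and by a vector of
$\Z^n$ so that it is defined on $[t,t+\tau]$ and $x':=\gam(t)$ satisfies
$|x'-x|\le\sqrt n/2$. As $c=\Phi_\gam(\xi(t))-\xi(t)$, \eqref{dpp} and
\eqref{circle} give
\[
U(x'+z,t+\tau)\le\Phi_\gam\big(U(x',t)\big)\le U(x',t)+c+1 .
\]
By \eqref{osc}, replacing $x'$ with $x$ changes each side by at most
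$M\sqrt n+1$.
\end{proof}

The Borsuk--Ulam theorem \cite{Bo} states that every continuous odd map from
the unit sphere $S^d\subset\R^{d+1}$ to $\R^d$ has a zero. It yields the
following form of Burago's lemma.

\begin{lem}\label{lem:half}
If $V\in\Sigma$, then $V/2$ is a sum of at most $(n+3)/2$ elements of $\Sigma$.
\end{lem}

\begin{proof}
Write $V=Z(\tau)-Z(0)$, where $Z(s)=(\gam(s),s,\xi(s))$ for a trajectory on
$[0,\tau]$. For $\omega\in S^{n+2}$, put $s_0=0$,
$s_j=\tau(\omega_1^2+\dots+\omega_j^2)$ and
$V_j=Z(s_j)-Z(s_{j-1})\in\Sigma$ for $1\le j\le n+3$. Then $\sum_jV_j=V$, and
$V_j\to0$ as $\omega_j\to0$. The odd map
$\omega\mapsto\sum_j\operatorname{sgn}(\omega_j)V_j\in\R^{n+2}$ is therefore
continuous, and has a zero. At that point
$\sum_{\omega_j>0}V_j=\sum_{\omega_j<0}V_j=V/2$, and one of these two sums has
at most $(n+3)/2$ terms.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:main}}]
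Define $u:=\limsup_{\delta\to0}u^\delta$ pointwise. Fix $(x,t)$ and $\ep>0$.

\smallskip
\noindent\textbf{Step 1. Halving.}
By Lemma \ref{lem:half}, every $(z,t,c)\in\frac\ep2\Sigma$ is a sum of at most
$(n+3)/2$ elements of $\ep\Sigma$. Lemma \ref{lem:key}, applied at $(x-z,0)$,
gives $u^\ep(x,t)\le\varphi(x-z)+c+\frac{n+3}{2}C_0\ep$. By \eqref{below} with
$\ep/2$ in place of $\ep$,
\[
u^\ep(x,t)\le u^{\ep/2}(x,t)+\tfrac{n+3}{2}C_0\ep .
\]
Iterating and summing the geometric series, we get
$u^\ep(x,t)\le u(x,t)+(n+3)C_0\ep$.

\smallskip
\noindent\textbf{Step 2. Repeating.}
Let $V=(z,t,c)\in\ep\Sigma$. For $0<\delta<\ep$, put
$N=\lfloor\ep/\delta\rfloor$ and $\theta=N\delta/\ep\le1$. Then $\theta V$ is
the sum of $N$ copies of $(\delta/\ep)V\in\delta\Sigma$. By Lemma
\ref{lem:key},
\begin{align*}
u^\delta(x,t)&\le u^\delta\big(x-\theta z,(1-\theta)t\big)+\theta c+NC_0\delta\\
&\le\varphi(x-\theta z)+M(1-\theta)t+\theta c+C_0\ep .
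\end{align*}
As $\delta\to0$ we have $\theta\to1$, so $u(x,t)\le\varphi(x-z)+c+C_0\ep$. By
\eqref{below}, $u(x,t)\le u^\ep(x,t)+C_0\ep$.

Steps 1 and 2 prove \eqref{rate}. In particular, $u$ is the limit of $u^\ep$.

\smallskip
\noindent\textbf{Step 3. Optimality.}
Take $H=|p|^2-\cos(2\pi r)$ and $\varphi=0$. Then $u^\ep(x,t)=\ep\zeta(t/\ep)$,
where $\dot\zeta=\cos(2\pi\zeta)$ and $\zeta(0)=0$. Since $\zeta$ increases to
$1/4$, we have $u=0$ and $\|u^\ep-u\|_{L^\infty}=\ep/4$.
\end{proof}

\section{Further discussions}\label{sec:further}

\subsection{The effective Lagrangian}
The Hopf--Lax formula of \cite[Theorem 1.2]{MNT} can be read off from the same
estimates. The limits of convergent sequences $V_j\in\ep_j\Sigma$ with
$\ep_j\to0$ form a cone. Let $\cK$ be its closed convex hull, and let
$\overline L(v):=\inf\{c\mid(v,1,c)\in\cK\}$. This function is convex. It is
bounded above locally, as one sees by using segments. It is superlinear,
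because $L\ge A|v|-C_A$ implies $c\ge A|z|-C_A\tau$ on $\Sigma$, and hence on
$\cK$.

By Lemma \ref{lem:osc}, $u$ is Lipschitz. So Lemma \ref{lem:key} gives
$u(x+z,t+\tau)\le u(x,t)+c$ for all $(z,\tau,c)\in\cK$. Conversely, almost
minimizers in \eqref{below} stay bounded as $\ep\to0$, by the above inequality
with $A=\Lambda+1$. They accumulate at some $(z,t,c)\in\cK$ with
$\varphi(x-z)+c\le u(x,t)$. Therefore
\[
u(x,t)=\min_{y\in\R^n}\Big\{\varphi(y)+t\overline L\Big(\frac{x-y}{t}\Big)\Big\}
\qquad\text{for }t>0 .
\]

\subsection{Coercive Hamiltonians}
The explicit constant lets us dispense with superlinearity, which is needed in
\cite{MNT}.

\begin{cor}
Replace {\rm(H3)} by the assumption that $H\to\infty$ as $|p|\to\infty$,
uniformly in $(y,r)$. Then \eqref{e} has a unique solution $u^\ep\in\AL$, and
there is a function $u$ with $\|u^\ep-u\|_{L^\infty(\R^n\times[0,\infty))}\le C\ep$,
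where $C$ depends only on $H$ and $\Lambda$.
\end{cor}

\begin{proof}
By convexity and coercivity, $H-\rho|p|$ is bounded below for some $\rho>0$.
Rescaling time multiplies $H$ by a positive constant, so we may assume
\eqref{M}. For $j\ge\Lambda$, the Hamiltonians $H+(|p|-j)_+^2$ satisfy
(H1)--(H4) and \eqref{M} with the same $K$ and $M$. By Lemma \ref{lem:osc},
their solutions obey $|Du^\ep_j|\le2Me^{KT/\ep}$ for $t\le T$. Once $j$ exceeds
this bound, $u_j^\ep$ solves \eqref{e} for $t<T$. By Lemma \ref{lem:CP}, which
does not use (H3), \eqref{e} thus has a unique solution $u^\ep\in\AL$, and
$u^\ep=u^\ep_j$ on each strip for large $j$. Theorem \ref{thm:main} gives
$|u^\ep_j-u^\delta_j|\le(n+3)C_0(\ep+\delta)$. The same bound then holds for
$|u^\ep-u^\delta|$, and we let $\delta\to0$.
\end{proof}

\appendix

\section{The comparison principle}

\begin{lem}\label{lem:CP}
Assume {\rm(H1), (H2), (H4)}. Let $U$, Lipschitz on $\R^n\times[0,T]$, solve
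$U_t+H(x,U,DU)=0$ for $0<t<T$, and let $w/(1+|x|)$ be bounded on
$\R^n\times[0,T]$. If $w$ is an upper semicontinuous subsolution and $w\le U$
at $t=0$, then $w\le U$ for $t<T$. If $w$ is a lower semicontinuous
supersolution and $w\ge U$ at $t=0$, then $w\ge U$ for $t<T$.
\end{lem}

\begin{proof}
Let $\ell$ be a Lipschitz constant of $U$, let $\lambda=K+1$, and choose $A>0$
with $w-U\le A(1+|x|)$. By (H1) and (H4), $H$ is Lipschitz in $p$ on
$\{|p|\le\ell+2Ae^{\lambda T}\}$, with a constant $B$ independent of $(y,r)$.
For $R>0$, set
\[
g(x,t):=2A\log\Big(1+e^{\sqrt{1+|x|^2}+Bt-R}\Big)+\frac{1}{R(T-t)} .
\]
Then $g>0$, $g\ge2A(|x|-R)$, $|Dg|\le2A$ and $g_t\ge B|Dg|$. Also $g\to0$
pointwise as $R\to\infty$.

If the first claim fails, we can fix $R$ so that $e^{-\lambda t}(w-U)-g$ takes
a value $\theta>0$. For $\alpha\in(0,1)$, $t\in[0,T)$ and $s\in[0,T]$, consider
\[
e^{-\lambda t}\big(w(x,t)-U(y,s)\big)-g(x,t)-\frac{d^2}{2\alpha},
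\qquad d:=|(x,t)-(y,s)| .
\]
This is at most $A(1+|x|)-g(x,t)+\ell d-d^2/(2\alpha)$. So it attains a maximum,
no less than $\theta$, with $(x,t)$ in a compact subset of $\R^n\times[0,T)$
independent of $\alpha$. At the maximum point,
$\Delta:=w(x,t)-U(y,s)\ge\theta$, and comparison with the choice $(y,s)=(x,t)$
gives $d\le2\ell\alpha$. Since $w-U$ is upper semicontinuous and nonpositive at
time $0$, we have $t,s\in(0,T)$ for small $\alpha$.

Put $(p,q)=e^{\lambda t}(x-y,t-s)/\alpha$. This is a subgradient of $U$ at
$(y,s)$, so $|p|\le\ell$. The viscosity inequalities are
\[
\lambda\Delta+q+e^{\lambda t}g_t+H\big(x,w(x,t),p+e^{\lambda t}Dg\big)
\le0\le q+H\big(y,U(y,s),p\big).
\]
By (H2) and $g_t\ge B|Dg|$, they imply
\[
\theta\le(\lambda-K)\Delta\le\sup_{r\in\R,\ |p'|\le\ell}|H(y,r,p')-H(x,r,p')| .
\]
The right side tends to $0$ with $\alpha$, a contradiction. Convexity was used
only to obtain $B$, so the second claim follows by the same argument applied to
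$-w$, $-U$ and $-H(y,-r,-p)$.
\end{proof}

\section{The implicit variational principle}\label{sec:implicit}

The result below is not used in the proof of the rate. It shows that \eqref{m}
is the fundamental solution of \cite[Theorem 2.1]{MNT}. Fix $(y,c)$, and write
$m(x,t)$ for the function \eqref{m}.

\begin{prop}
For every $T>0$, $m$ is the unique continuous function on $\R^n\times(0,T]$
satisfying \eqref{implicit}.
\end{prop}

\begin{proof}
By \eqref{LM}, $m\ge c-Mt$, and segments show that $m$ is locally bounded above
for $t>0$. Wherever $m$ is finite, \eqref{dpp} and \eqref{forward} hold for $m$,
with the same proofs.

\smallskip
\noindent\textbf{Step 1. Continuity.}
Here $C$ denotes constants that are locally uniform in
$(x,t)\in\R^n\times(0,\infty)$, and we use a shortcut as in \cite{TY}. Let
$0<h\le t/4$, and take a trajectory from $(y,c)$ with $\gam(t)=x$ and
$\xi(t)\le m(x,t)+h$. By superlinearity, $\int_0^t|\dot\gam|\le C$. So on one
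of $\lfloor t/(2h)\rfloor$ consecutive intervals of length $2h$, $\gam$ moves by
at most $Ch$. Replace this arc with a segment traversed in time $h$. This
raises the increment of $\xi$ there by at most $Ch$, and the rest of the curve
amplifies the change by at most $e^{Kt}$. Thus $m(x,t-h)\le m(x,t)+Ch$. With
\eqref{forward}, this gives
\[
m(x',t')\le m(x',t+h)+Ch\le m(x,t)+Ch
\]
whenever $h=|x-x'|+|t-t'|$ is small. So $m$ is locally Lipschitz.

\smallskip
\noindent\textbf{Step 2. The identity \eqref{implicit}.}
By \eqref{LK}, the integral in \eqref{implicit} is finite exactly for admissible
curves. Let $\gam\in\cC(x,y;t)$ be admissible, and put $\mu(s)=m(\gam(s),s)$.
This function is continuous on $[0,t]$, including at $0$, because
$c-Ms\le\mu(s)\le\Phi_{\gam|_{[0,s]}}(c)$. For $[a,b]\subset[0,t]$, let $\xi$
solve \eqref{ode} with $\xi(a)=\mu(a)$. By \eqref{dpp} and \eqref{LK},
\[
\mu(b)-\mu(a)\le\xi(b)-\xi(a)
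\le\int_a^bL(\gam,\mu,\dot\gam)\,ds+K(b-a)\max_{[a,b]}|\xi-\mu| .
\]
The maximum tends to $0$ uniformly as $b-a\to0$, since
$|\dot\xi|\le|L(\gam,0,\dot\gam)|+K$. Summing over finer and finer partitions
of $[0,t]$ proves ``$\le$'' in \eqref{implicit}.

Conversely, let $\eta>0$, and choose $(\gam,\xi)$ with $\xi(0)=c$ and
$\xi(t)\le m(x,t)+\eta$. Then $\mu\le\xi$, and \eqref{dpp} gives
$\Phi_{\gam|_{[s,t]}}(\xi(s))\le\Phi_{\gam|_{[s,t]}}(\mu(s))+\eta$. Hence
$0\le\xi-\mu\le e^{Kt}\eta$, and
\[
c+\int_0^tL(\gam,\mu,\dot\gam)\,ds\le m(x,t)+\eta+Kte^{Kt}\eta .
\]
Letting $\eta\to0$ proves ``$\ge$''.

\smallskip
\noindent\textbf{Step 3. Uniqueness.}
By \eqref{LK}, two solutions of \eqref{implicit} differ by at most $Kt$, and
then, by induction, by at most $(Kt)^j/j!$ for every $j\ge1$.
\end{proof}

\end{document}
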